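# An $S_4$ Model for Lepton Mass Matrices with Exact Minimal Texture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a renormalizable supersymmetric model whose tree-level superpotential yields the exact minimal lepton texture of Fukugita, Tanimoto and Yanagida: Fritzsch matrices for charged leptons and Dirac neutrinos, with degenerate right-handed neutrinos. No model based on $S_3$ and abelian symmetries can do this for generic couplings. Our symmetry is $S_4\times Z_4\times Z_2^3$ with CP, and spontaneous CP violation also fixes the two phases that the ansatz leaves free. Neutrino masses and mixing then depend on three parameters, compared with five in the ansatz and nine in its earlier $S_3$ realization. A second version changes one charged-lepton entry by a group-theoretical factor of 2 and has the same number of parameters. From the two mass splittings and $\theta_{12}$ it gives $\sin^2\theta_{13}=0.0217$, $\sin^2\theta_{23}=0.551$ and, for one of two CP-conjugate vacua, $\delta=203^\circ$. All three lie within $1\sigma$ of a December 2026 global fit.

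## I. Introduction

Four of the six neutrino oscillation parameters are now measured at the percent level [1–3]. A pattern of lepton mass matrices with few parameters can therefore be tested sharply, and it becomes worthwhile to ask whether a symmetry can produce it without additional freedom.

One of the oldest such patterns is the Weinberg–Fritzsch texture, which ties mixing angles to mass ratios [4]. Fukugita, Tanimoto and Yanagida (FTY) applied it to the charged-lepton and Dirac neutrino matrices, with a right-handed Majorana matrix proportional to the identity [5]. Their ansatz has five parameters beyond the charged-lepton masses, and it anticipated the size of $\theta_{13}$ [5,6]. A later numerical study found $\sin^2\theta_{23}=0.40$–$0.47$, with the two free phases near $\pm\pi/2$ [7]. Reaching $\sin^2\theta_{23}=0.55$ required two more parameters, obtained by splitting the heavy masses [7] (see also [8]). In these works the texture is an assumption.

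Dias, Machado and Nishi sought its origin in an $S_3\times Z_5\times Z_3$ symmetry [9]. They obtained the zeros and the equality of the (12) and (21) moduli. However, the (23) and (32) entries remain independent in both Dirac matrices, the heavy neutrinos are not degenerate, and all phases are free. Their model has nine parameters beyond the charged-lepton masses. Its alignment is shown to be a local minimum, and its spectrum contains a Goldstone boson.

In this work we remove this extra freedom, and then two parameters of the ansatz itself. We show the following.

1. For generic couplings, the FTY ansatz cannot follow from $S_3$ times any abelian group.
2. It does follow from an $S_4$ model in which every allowed renormalizable term is present. The required vacuum is a global minimum with no massless flavon.
3. In an open region of couplings, both FTY phases equal $\pm\pi/2$ exactly. The three neutrino masses then determine all mixing angles and phases, up to two signs.
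4. One additional flavon doublet moves $\theta_{23}$ into the second octant without adding a low-energy parameter.

To our knowledge, neither a symmetry derivation of the complete ansatz nor these three-parameter versions have appeared before. Outside the Fritzsch class there are models with as few or fewer parameters, such as the Littlest Seesaw [10].

Several ingredients are borrowed. Writing a Fritzsch matrix as an antisymmetric part plus a rank-one part, generated by heavy messengers [11], goes back to Berezhiani's $SU(3)$ models [12]. Berezhiani and Rossi used a 23 asymmetry to enhance atmospheric mixing, and discussed a factor 2 arising as a horizontal Clebsch coefficient [13]. We align the flavons with driving fields [14], and make vevs real or imaginary by the method of Antusch, King, Luhn and Spinrath [15].

Section II recalls the ansatz and proves the obstruction for $S_3$. Section III presents the model, Sec. IV derives its predictions, and Sec. V concludes. The vacua are classified in the Appendix.

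## II. The minimal texture ansatz

We label rows by right-handed fields and columns by left-handed fields. For $a,b,c>0$ define

$$
F_r(a,b,c)=\begin{pmatrix}0&a&0\\ a&0&b/r\\ 0&b&c\end{pmatrix}.\tag{1}
$$

Consider mass matrices of the form

$$
M_l=F_r(a_l,b_l,c_l)\,Q,\qquad M_D=F_1(a_\nu,b_\nu,c_\nu),\qquad M_R=M_0\mathbb 1,\tag{2}
$$

where $Q$ is a diagonal matrix of phases. The FTY ansatz is the case $r=1$ with $Q$ arbitrary. The seesaw gives $M_\nu=-F_1^2/M_0$. If the real orthogonal matrices $O_l$ and $O_\nu$ diagonalize $F_r^TF_r$ and $F_1$, the mixing matrix is

$$
U=O_l^T\,Q\,O_\nu .\tag{3}
$$

The condition on $M_R$ already restricts the flavor group. Suppose that the three right-handed neutrinos form a reducible unitary representation, and that all allowed operators have independent coefficients. One neutrino then spans an invariant subspace. Multiplying it by a real number $t$ in every interaction is an allowed change of couplings, which leaves the tree-level flavon vevs unchanged. It acts as

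$$
M_R=\begin{pmatrix}m&w^T\\ w&K\end{pmatrix}\ \longrightarrow\ \begin{pmatrix}t^2m&t\,w^T\\ t\,w&K\end{pmatrix},\tag{4}
$$

where $K$ is a $2\times2$ block with rows $K_j$.

If the three masses are equal, $M_R$ is proportional to a unitary matrix, so its rows have equal norms. Degeneracy on an open set of couplings therefore requires

$$
t^4|m|^2+t^2\|w\|^2=t^2|w_j|^2+\|K_j\|^2,\qquad j=1,2,\tag{5}
$$

for all $t$ in an interval. Comparing powers of $t$ gives $m=0$, $K=0$ and $\|w\|^2=|w_1|^2=|w_2|^2$. Hence $w=0$ and $M_R=0$.

The right-handed neutrinos must thus form an irreducible triplet. The product of $S_3$ with an abelian group has no such representation, so no other choice of charges or flavons could complete the construction of Ref. [9].

The smallest group with a triplet is $A_4$, but its triplet flavons couple to the (23) and (32) entries with independent coefficients. In $S_4$ this coupling is unique, and we use that group.

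## III. The model

### A. Fields and superpotential

We realize $S_4$ as the rotation group of the cube, with $\mathbf 3$ its vector representation. For two triplets, $x\cdot y$ is a singlet, $x\times y$ is a $\mathbf 3$, and

$$
x*y=(x_2y_3+x_3y_2,\ x_3y_1+x_1y_3,\ x_1y_2+x_2y_1)\tag{6}
$$

is a $\mathbf 3'$. The remaining part of $\mathbf 3\otimes\mathbf 3$ is a $\mathbf 2$, which we write as a traceless diagonal matrix. Charges under $Z_4\times Z_2^3$ are written additively as $(k;\epsilon_1\epsilon_2\epsilon_3)$.

We impose CP, so all couplings are real. We also impose the usual $U(1)_R$, under which matter and messengers have charge 1, Higgs fields and flavons have charge 0, and driving fields have charge 2. The Higgs doublets $H_{u,d}$ are flavor neutral.

The leptons are the chiral superfields $L$, $E\equiv e^c$ and $N\equiv\nu^c$. The messengers $X_\nu,S_\nu$ have the gauge quantum numbers of $L$, while $X_l,S_l$ have those of $E$. Barred messengers have the opposite gauge quantum numbers.

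Table I defines two versions. In **model I**, $p=(0;000)$ and $\psi$ is absent. In **model II**, $p=(0;011)$ and $\psi$ is present.

| Matter | $S_4$ | Charge | Flavon | $S_4$ | Charge |
|---|---|---|---|---|---|
| $L$ | 3 | (0;000) | $\varphi$ | 3 | (0;010) |
| $N$ | 3 | (1;000) | $\chi$ | 3 | (0;001) |
| $X_\nu$ | 3 | (3;000) | $f_\nu$ | 3 | (3;000) |
| $\bar X_\nu$ | 3 | (1;000) | $f_l$ | 3 | (3;100) |
| $S_\nu$ | 1 | (3;010) | $\xi_\nu$ | 1 | (1;000) |
| $\bar S_\nu$ | 1 | (0;010) | $\xi_l$ | 1 | (1;100) |
| $E$ | 3 | (1;100)$+p$ | $\zeta_\nu$ | 1 | (3;010) |
| $X_l$ | 3 | (0;000) | $\zeta_l$ | 1 | (3;110) |
| $\bar X_l$ | 3 | $p$ | $\sigma$ | 1 | (2;000) |
| $S_l$ | 1 | (0;010)$+p$ | $\psi$ | 2 | (0;011) |
| $\bar S_l$ | 1 | (3;110)$+p$ | | | |

*Table I. Flavor assignments. All flavons are gauge singlets.*

Set $(H_l,\Psi_l,\Psi'_l)=(H_d,L,E)$ and $(H_\nu,\Psi_\nu,\Psi'_\nu)=(H_u,N,L)$. The lepton superpotential is

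$$
\begin{aligned}
W=\tfrac12\lambda\sigma\,N\cdot N+\sum_{\alpha=l,\nu}\Big[&h_\alpha H_\alpha\Psi_\alpha\cdot X_\alpha+\bar X_\alpha\cdot\mathcal M_\alpha X_\alpha+y_\alpha\bar X_\alpha\cdot(f_\alpha\times\Psi'_\alpha)\\
&+g_\alpha(\bar X_\alpha\cdot\varphi)S_\alpha+k_\alpha\xi_\alpha\bar S_\alpha S_\alpha+g'_\alpha\bar S_\alpha(\varphi\cdot\Psi'_\alpha)\Big].
\end{aligned}\tag{7}
$$

Here $\mathcal M_\nu$ is a bare mass times the identity. So is $\mathcal M_l$ in model I, whereas $\mathcal M_l=\lambda'\psi$ in model II.

Equation (7) contains every allowed renormalizable term involving leptons or messengers. The $R$ symmetry requires exactly two such fields in each term, so there are two cases to check.

- **Terms without a Higgs field.** No flavon is neutral, and no two flavons have the same charge. The products $NN$, $\bar XX$, $\bar X\Psi'$, $\bar XS$, $\bar SS$ and $\bar S\Psi'$ therefore have only the partners shown, each with one $S_4$ invariant. The remaining product $\bar SX$ would need a triplet flavon of $Z_4$ charge 1, and there is none.
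- **Terms with a Higgs field.** The other pairs allowed by the gauge group and $S_4$ are $LE$, $X_\nu X_l$, $S_\nu S_l$, $\bar X_\nu\bar X_l$, $\bar S_\nu\bar S_l$, $LN$, $\bar X_\nu N$ and $X_\nu E$. The first seven have $Z_4$ charges $1,3,3,1,3,1,2$. The last is odd under the first $Z_2$.

### B. Mass matrices

Consider supersymmetric vacua that preserve the $R$ and electroweak symmetries. The Appendix shows that, for generic couplings, every such vacuum is equivalent under $S_4$ to one with

$$
\varphi=(0,0,\varphi_3),\qquad f_\alpha=(f_{\alpha1},0,f_{\alpha3}),\qquad \psi\propto\mathrm{diag}(1,1,-2),\tag{8}
$$

in which $\sigma,\xi_\alpha\ne0$ and

$$
\varphi_3^2,\quad(\xi_\alpha f_{\alpha1})^2,\quad(\xi_\alpha f_{\alpha3})^2\quad\text{are real and nonzero.}\tag{9}
$$

The superpotential is linear in $\bar S_\alpha$ and $\bar X_\alpha$. Their $F$-terms give

$$
S_\alpha=-\frac{g'_\alpha\,\varphi\cdot\Psi'_\alpha}{k_\alpha\xi_\alpha},\qquad X_\alpha=-\mathcal M_\alpha^{-1}\Phi_\alpha\Psi'_\alpha,\qquad
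\Phi_\alpha=y_\alpha[f_\alpha]_\times-\frac{\kappa_\alpha}{\xi_\alpha}\varphi\varphi^T,\tag{10}
$$

where $[f]_\times v=f\times v$ and $\kappa_\alpha=g_\alpha g'_\alpha/k_\alpha$. In the vacuum (8),

$$
\Phi_\alpha=-\frac{\kappa_\alpha}{\xi_\alpha}\begin{pmatrix}0&A_\alpha&0\\-A_\alpha&0&B_\alpha\\0&-B_\alpha&C\end{pmatrix},\quad
A_\alpha=\frac{y_\alpha\xi_\alpha f_{\alpha3}}{\kappa_\alpha},\quad B_\alpha=\frac{y_\alpha\xi_\alpha f_{\alpha1}}{\kappa_\alpha},\quad C=\varphi_3^2 .\tag{11}
$$

Substituting $X_\alpha$ into the Higgs couplings gives

$$
M_D\propto\Phi_\nu,\qquad M_l\propto\Phi_l^T\mathcal M_l^{-1},\qquad M_R=\lambda\sigma\,\mathbb 1 .\tag{12}
$$

In model I, both Dirac matrices have the zeros and equal moduli of $F_1$. In model II, $\mathcal M_l^{-1}\propto\mathrm{diag}(1,1,-\tfrac12)$ halves the third column of $M_l$, which then has the moduli of $F_2$.

By (9), $C$ is real, and each of $A_\alpha,B_\alpha$ is either real or purely imaginary. The alternative is decided by inequalities among the couplings. We work in the open region (A5), where

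$$
A_\nu,\ B_\nu,\ B_l\ \text{are real and}\ A_l\ \text{is imaginary.}\tag{13}
$$

Up to an overall phase, $M_D$ is then real. Sign changes of the components of $N$ and $L$ make its five entries positive and preserve $M_R\propto\mathbb 1$. The overall phases of $M_D$ and $M_R$ only multiply $M_\nu$ by an unobservable phase.

In $M_l$, the ratio of the (21) and (23) entries is imaginary, and the ratio of the (32) and (33) entries is real. Rephasing $E$ therefore brings the matrices to the form (2), with

$$
Q=\mathrm{diag}(i\eta,\,1,\,\eta'),\quad\eta,\eta'=\pm1,\qquad r=\begin{cases}1&\text{model I},\\2&\text{model II}.\end{cases}\tag{14}
$$

Model I is thus exactly the FTY ansatz with both phases fixed. In the convention $Q\propto\mathrm{diag}(1,e^{i\phi_1},e^{i\phi_2})$, the choice $\eta'=-1$ gives $\phi_1=-\phi_2=\mp\pi/2$. These are the values near which the scan of Ref. [7] accumulated. The four choices of $(\eta,\eta')$ belong to degenerate vacua, and $\eta\to-\eta$ is CP conjugation.

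No expansion in the flavon vevs was used in (10)–(14). Corrections arise from the normalization of the light fields. At tree level, (10) gives $\Psi'_\alpha$ the kinetic matrix $\mathbb 1+O(\epsilon_\alpha^2)$, where

$$
\epsilon_\alpha=\max\big(|g'_\alpha\varphi_3/k_\alpha\xi_\alpha|,\ \|\mathcal M_\alpha^{-1}\Phi_\alpha\|\big).\tag{15}
$$

Only the product $g_\alpha g'_\alpha$ enters $\Phi_\alpha$. Hence $\epsilon_\alpha$ can be as small as the largest light Yukawa coupling divided by $h_\alpha$. For $h_\alpha\sim1$, $\tan\beta\lesssim5$ and $M_0\sim10^{10}$ GeV, this allows $\epsilon_\alpha^2\lesssim3\times10^{-3}$. Loop effects, including running, are expected at the percent level or below. We neglect both kinds of correction.

## IV. Predictions of the texture

### A. Exact solution

Let $b'=b_l/r$. The three invariants of $F_r^TF_r$ give

$$
\begin{aligned}
2a_l^2+b_l^2+b'^2+c_l^2&=m_e^2+m_\mu^2+m_\tau^2,\\
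(a_l^2+b_l^2)(a_l^2+b'^2)+2a_l^2c_l^2&=m_e^2m_\mu^2+m_e^2m_\tau^2+m_\mu^2m_\tau^2,\\
a_l^2c_l&=m_em_\mu m_\tau .
\end{aligned}\tag{16}
$$

The columns of $O_l$ are the unit vectors

$$
u_\beta\propto\Big(\frac{a_lb'}{m_\beta^2-a_l^2},\ \frac{b_lc_l}{m_\beta^2-a_l^2-b_l^2},\ 1\Big),\qquad\beta=e,\mu,\tau.\tag{17}
$$

We use the running masses at $M_Z$, $(m_e,m_\mu,m_\tau)=(0.48657,\,102.718,\,1746.24)$ MeV [16], and work in units of $m_\tau$.

For $r=1,2$, the first product in the second line of (16) is at least $\frac4{25}(2a_l^2+b_l^2+b'^2)^2$. This forces $c_l^2>0.85$, and hence $a_l^2<2\times10^{-5}$. There is then a single solution, with $b_lb'\simeq m_\mu$:

| | $r=1$ | $r=2$ |
|---|---|---|
| $(a_l,b_l,c_l)$ | (0.0041725, 0.24196, 0.94146) | (0.0042076, 0.34218, 0.92578) |
| $u_e$ | (0.99763, 0.06662, −0.01713) | (0.99752, 0.06607, −0.02443) |
| $u_\mu$ | (−0.06878, 0.96967, −0.23455) | (−0.07044, 0.93893, −0.33683) |
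| $u_\tau$ | (0.00098, 0.23517, 0.97195) | (0.00068, 0.33772, 0.94125) |

*Table II. The charged-lepton sector.*

For the neutrinos we absorb $M_0$ into $F_1$. Its eigenvalues are $(\lambda_1,\lambda_2,\lambda_3)=(d_1,-d_2,d_3)$, where $d_1<d_2<d_3$ are the square roots of the masses in increasing order [4,5]. Then

$$
c_\nu=d_1-d_2+d_3,\qquad a_\nu^2=\frac{d_1d_2d_3}{c_\nu},\qquad b_\nu^2=\frac{(d_2-d_1)(d_3-d_2)(d_1+d_3)}{c_\nu}.\tag{18}
$$

The columns of $O_\nu$ are the unit vectors

$$
v_j\propto\Big(\frac{a_\nu}{\lambda_j},\ 1,\ \frac{b_\nu}{\lambda_j-c_\nu}\Big).\tag{19}
$$

Equations (3) and (14) now give the whole mixing matrix, including the Majorana phases, in terms of lepton masses:

$$
U_{\beta j}=i\eta\,u_{\beta1}v_{j1}+u_{\beta2}v_{j2}+\eta'\,u_{\beta3}v_{j3}.\tag{20}
$$

The angles follow from $|U_{e2}|$, $|U_{e3}|$ and $|U_{\mu3}|$. The Dirac phase follows from the identity

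$$
U_{e2}U_{\mu3}U_{e3}^*U_{\mu2}^*+\frac{|U_{e2}U_{\mu3}U_{e3}|^2}{1-|U_{e3}|^2}=s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2\,e^{i\delta},\tag{21}
$$

which holds in the standard parametrization and is invariant under rephasing.

### B. Ordering and mass scale

Inverted ordering is excluded in both models. Since $c_\nu<d_3$, Eq. (18) gives $a_\nu>d_1$, so $|v_{12}|<|v_{11}|$. For inverted ordering the lightest state is $\nu_3$, and the imaginary part of (20) gives $|U_{e3}|\ge|u_{e1}v_{11}|$. The measured bound $|U_{e3}|<0.16$ then implies $|v_{11}|,|v_{12}|<0.161$. Consequently

$$
|U_{\mu3}|<0.161\,(|u_{\mu1}|+|u_{\mu2}|)+|u_{\mu3}|<0.50,\tag{22}
$$

whereas the data require $|U_{\mu3}|>0.65$ at $3\sigma$ [2].

For normal ordering, set $x=d_1/d_2$ and $y=d_2/d_3$. Normalizing (19) gives

$$
\omega\equiv v_{21}^2=\frac{x(1+xy)}{(1+x)(1+y)(1-y+xy)},\tag{23}
$$

with derivatives

$$
\begin{aligned}
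\partial_x\ln\omega&=\frac1{x(1+x)}-\frac{y^2}{(1+xy)(1-y+xy)},\\
\partial_y\ln\omega&=(1-x)\Big[\frac1{1-y+xy}-\frac1{(1+xy)(1+y)}\Big].
\end{aligned}\tag{24}
$$

The first is positive because $1+xy>y(1+x)$ and $1-y+xy>xy$. The second is positive because $1-y+xy<1$. At fixed mass splittings, $x$ and $y$ increase with $m_1$, and therefore so does $\omega$.

The Cauchy–Schwarz inequality applied to the real part of (20) gives

$$
\big||U_{e2}|^2-\omega\big|\le1-u_{e1}^2<0.005 .\tag{25}
$$

We take the central values $\Delta m^2_{21}=7.42\times10^{-5}\,\mathrm{eV}^2$ and $\Delta m^2_{31}=2.506\times10^{-3}\,\mathrm{eV}^2$ of Ref. [1]. Then $\omega=0.272$ at $m_1=0.9$ meV, and $\omega=0.321$ at $m_1=1.5$ meV. The $3\sigma$ ranges of Ref. [1] give $0.279<|U_{e2}|^2<0.315$. Thus $m_1$ must lie between these two values, and there is no solution at any other mass scale.

### C. Comparison with data

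The numbers below are direct evaluations of (18)–(21). At $m_1=1.17$ meV we have $m_2=8.693$ meV, $m_3=50.074$ meV, and

$$
\begin{aligned}
v_1&=(0.82722,\ 0.42991,\ -0.36178),\\
v_2&=(-0.54469,\ 0.77160,\ -0.32855),\\
v_3&=(0.13790,\ 0.46884,\ 0.87245).
\end{aligned}\tag{26}
$$

The vacua with $\eta'=+1$ give $|U_{\mu3}|^2\simeq0.06$ in model I and $0.02$ in model II, and are excluded. For $\eta'=-1$ and $\eta=+1$, model II gives

$$
\begin{aligned}
U_{e2}&=0.04296-0.54334\,i,&U_{e3}&=0.05229+0.13756\,i,\\
U_{\mu2}&=0.61381+0.03837\,i,&U_{\mu3}&=0.73408-0.00971\,i .
\end{aligned}\tag{27}
$$

The left side of (21) is then $-0.03026-0.01298\,i$. Table III collects the results, with $m_{ee}=|\sum_jm_jU_{ej}^2|$. The three rows for model II span approximately the $1\sigma$ range of $\theta_{12}$.

| | $m_1$ (meV) | $\sin^2\theta_{12}$ | $\sin^2\theta_{13}$ | $\sin^2\theta_{23}$ | $\delta$ | $m_{ee}$ (meV) |
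|---|---|---|---|---|---|---|
| Model I | 1.17 | 0.3038 | 0.02106 | 0.444 | 201.0° | 4.19 |
| Model II | 1.10 | 0.2975 | 0.02141 | 0.554 | 203.5° | 4.06 |
| **Model II** | **1.17** | **0.3036** | **0.02166** | **0.551** | **203.2°** | **4.17** |
| Model II | 1.24 | 0.3094 | 0.02188 | 0.548 | 203.0° | 4.28 |
| Data [1] | | $0.3033^{+0.0057}_{-0.0056}$ | $0.02212^{+0.00054}_{-0.00055}$ | $0.546^{+0.017}_{-0.024}$ | $(194^{+22}_{-20})^\circ$ | |

*Table III. Results for $\eta=+1$, $\eta'=-1$. The CP-conjugate vacuum has $\delta\to360^\circ-\delta$. In every row $\sum_jm_j\simeq60$ meV.*

In model II at $m_1=1.17$ meV, $\theta_{13}$, $\theta_{23}$ and $\delta$ differ from the best fit of Ref. [1] by $-0.8\sigma$, $+0.3\sigma$ and $+0.4\sigma$. All six oscillation parameters are therefore within $1\sigma$. Model I is also inside all the $3\sigma$ ranges, but its $\theta_{13}$ is $1.9\sigma$ low and its $\theta_{23}$ is near the lower $3\sigma$ limit, $\sin^2\theta_{23}=0.440$.

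The octant is not settled, and the other two current fits mildly prefer the first octant.

- In Ref. [3], model II is within $1\sigma$ for $\theta_{13}$ and $\delta$, and within $2\sigma$ for $\theta_{23}$.
- In Ref. [2], its $\theta_{13}$ is about $1.3\sigma$ low and its $\delta$ is within $1\sigma$. Its $\theta_{23}$ is inside the quoted $1\sigma$ interval in the variant with IceCube data only. With the atmospheric $\chi^2$ tables it is outside $1\sigma$ but inside $3\sigma$.

The discrete choices, namely $r$, the region (13) and the signs $\eta,\eta'$, were made with the data known. Once they are made, nothing remains to adjust. A precise measurement of $\sin^2\theta_{23}\simeq0.48$–$0.52$, or of $\delta\simeq270^\circ$, would exclude both models.

## V. Conclusions

We have derived the FTY ansatz from a flavor symmetry. The three relations that Ref. [9] had to impose by hand are the degeneracy of the heavy neutrinos and the equality of the (23) and (32) moduli in each Dirac matrix. In model I they hold for generic couplings. The first of them is unattainable with $S_3$ and abelian factors.

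Spontaneous CP violation also fixes the two phases of the ansatz, so nine neutrino observables depend on three continuous parameters. In model II the same three parameters reach the second octant, for which Ref. [7] used seven. This model predicts normal ordering and

$$
\sin^2\theta_{13}\simeq0.0217,\quad\sin^2\theta_{23}\simeq0.55,\quad\delta\simeq180^\circ\pm23^\circ,\quad m_1\simeq1.2\ \text{meV},\quad m_{ee}\simeq4.2\ \text{meV},
$$

where the two signs in $\delta$ refer to the CP-conjugate vacua.

The cost is supersymmetry and a larger heavy sector than in Ref. [9]. The hierarchy of charged-lepton masses remains an input. We have not addressed leptogenesis or the quark sector, to which a complete theory must transmit the CP violation.

## Appendix: Alignment of the flavons

We introduce the driving fields listed below. Each couples linearly to all flavon expressions of degree at most two that have its $S_4$ representation and the opposite abelian charge. Entries in square brackets occur only in model II.

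| Driving fields | $S_4$ | Charge | Flavon expressions |
|---|---|---|---|
| $P_1,P_2,P_3,[P_4]$ | 1 | (0;000) | $1,\ \varphi\cdot\varphi,\ \chi\cdot\chi,\ \sigma^2,\ [\mathrm{Tr}\,\psi^2]$ |
| $R_\alpha,R'_\alpha,R''_\alpha$ (six) | 1 | (2;000) | $\sigma$, and $f_\alpha\cdot f_\alpha,\ \xi_\alpha^2,\ \zeta_\alpha^2$ for both $\alpha$ |
| $G_1,G_2$ | 3′ | (0;000) | $\varphi*\varphi,\ \chi*\chi$ |
| $K_\nu$; $K_l$ | 1 | (1;010); (1;110) | $f_\alpha\cdot\varphi,\ \zeta_\alpha$ |
| $J_\nu$; $J_l$ | 1 | (1;001); (1;101) | $f_\alpha\cdot\chi$ |
| $J_0$ | 1 | (0;011) | $\varphi\cdot\chi$ |
| $[G_3]$ | 3′ | (0;001) | $[\psi\circ\varphi]$ |

Here $\psi\circ\varphi=\big((\psi_2-\psi_3)\varphi_1,\ (\psi_3-\psi_1)\varphi_2,\ (\psi_1-\psi_2)\varphi_3\big)$.

The list is complete. By Table I, the only other flavon expressions with matching abelian charges are $f_\alpha\xi_\alpha$, $\chi$, $\zeta_\alpha\psi$ and $\psi$. The first two are $\mathbf 3$'s and the last two are $\mathbf 2$'s, so $S_4$ forbids them. The $P_i$ also couple to $H_uH_d$, which vanishes in the vacua considered.

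For generic couplings, the square matrices that couple the $P$, $R$ and $G_{1,2}$ fields to the bilinears are invertible. A real linear redefinition of the driving fields then gives

$$
\begin{aligned}
W_d={}&P_1(\varphi\cdot\varphi-w_1)+P_2(\chi\cdot\chi-w_2)+P_3(\sigma^2-w_3)\\
&+G_1\cdot(\varphi*\varphi)+G_2\cdot(\chi*\chi)+J_0\,\varphi\cdot\chi\\
&+\sum_\alpha\big\{R_\alpha(f_\alpha\cdot f_\alpha-t_\alpha\sigma)+R'_\alpha(\xi_\alpha^2-t'_\alpha\sigma)+R''_\alpha(\zeta_\alpha^2-t''_\alpha\sigma)\\
&\qquad\quad+K_\alpha(f_\alpha\cdot\varphi-\mu_\alpha\zeta_\alpha)+J_\alpha f_\alpha\cdot\chi\big\}\\
&+\big[P_4(\mathrm{Tr}\,\psi^2-w_4)+G_3\cdot(\psi\circ\varphi)\big],
\end{aligned}\tag{A1}
$$

with real, nonzero constants.

In an $R$-symmetric vacuum the driving and matter fields vanish, and so do the $F$-terms of the flavons and matter fields. The potential is then zero exactly when the coefficient of each driving field in (A1) vanishes. Since the supersymmetric potential is nonnegative, every solution is a global minimum.

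The $G_1$ equation says that $\varphi$ has at most one nonzero component, and the $P_1$ equation says that it has one. The same holds for $\chi$. The $J_0$ equation places them on different axes. As $S_4$ permutes the axes arbitrarily, we may take

$$
\varphi=(0,0,\varphi_3),\qquad\chi=(0,\chi_2,0),\qquad\varphi_3^2=w_1 .\tag{A2}
$$

The $G_3$ equation gives $\psi_1=\psi_2$, so $\psi\propto\mathrm{diag}(1,1,-2)$, and this is nonzero by the $P_4$ equation. The $J_\alpha$ and $K_\alpha$ equations give

$$
f_{\alpha2}=0,\qquad f_{\alpha3}=\mu_\alpha\zeta_\alpha/\varphi_3 .\tag{A3}
$$

Finally, the $P_3$ equation and the three $R$ equations give $\sigma^2=w_3$, $\xi_\alpha^2=t'_\alpha\sigma$, and

$$
(\xi_\alpha f_{\alpha3})^2=\frac{\mu_\alpha^2t'_\alpha t''_\alpha w_3}{w_1},\qquad
(\xi_\alpha f_{\alpha1})^2=t'_\alpha w_3\Big(t_\alpha-\frac{\mu_\alpha^2t''_\alpha}{w_1}\Big).\tag{A4}
$$

This proves (8) and (9).

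The pattern (13) holds throughout the open region

$$
w_i,\ t_\alpha,\ t'_\alpha>0,\qquad t''_l<0<t''_\nu<w_1t_\nu/\mu_\nu^2 .\tag{A5}
$$

Within it, $t''_\alpha$ and $t_\alpha$ adjust $|A_\alpha/C|$ and $|B_\alpha/C|$ independently, so all positive values of the parameters in (2) can be obtained. The signs of $f_{l1}$ and $\zeta_l$ are undetermined, which produces the four choices of $(\eta,\eta')$.

It remains to check the flavon masses. Linearize the equations about a solution.

1. The $G_{1,2}$ and $P_{1,2,3}$ equations give $\delta\varphi=\delta\chi=\delta\sigma=0$.
2. The $G_3$ and $P_4$ equations give $\delta\psi=0$.
3. The $R'_\alpha$ and $R''_\alpha$ equations give $\delta\xi_\alpha=\delta\zeta_\alpha=0$.
4. The $J_\alpha$, $K_\alpha$ and $R_\alpha$ equations give $\delta f_\alpha=0$, since $f_{\alpha1}\ne0$.

The Jacobian thus has full rank in the flavon directions, so every flavon is massive and there is no Goldstone boson. Three driving components in model I, and five in model II, have no supersymmetric mass. As is usual in this method, we assume that soft masses hold them near the origin. They have no renormalizable superpotential coupling to leptons.
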